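# A sharp threshold for the spectral convergence of graph Laplacians on the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when graph Laplacians built on random samples of the Sierpiński gasket recover the Laplacian of the gasket. We take $n$ independent points and join those at distance at most $\varepsilon$. We show that a sharp transition occurs when the mean degree is of order $\log\log n$, far below the order $\log n$ needed for connectivity. Below the transition all components have vanishing diameter. Above it the rescaled eigenvalues of the largest component converge to those of Kigami's Laplacian, and the eigenvectors converge uniformly. More generally, spectral convergence holds whenever the largest component fills the gasket. The proof is variational. It rests on a renormalization of effective energies in which connections are allowed to fail.

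## 1. Introduction

Spectral methods for clustering and dimension reduction turn a point cloud into a graph and use the first eigenvectors of its Laplacian as coordinates. Two questions arise for any such method. What do the coordinates converge to as the sample grows? How few edges can the graph have before this limit is lost?

For samples of a domain or a manifold both questions are well understood. Spectral convergence was proved by Belkin and Niyogi [4]. García Trillos and Slepčev [9] obtained it for radii close to the connectivity threshold. Error estimates were given by Burago, Ivanov and Kurylev [5] and by García Trillos, Gerlach, Hein and Slepčev [8]. Armstrong and Venkatraman [2] reached graphs of bounded mean degree above the percolation threshold.

Much less is known when the data lie on a fractal. The Sierpiński gasket has a canonical Laplacian [3, 11], but this operator is constructed from specially chosen graphs and not from Euclidean neighborhoods. Kumagai and Sturm [14] obtained diffusions on fractals as subsequential $\Gamma$-limits of nonlocal energies. Homogenization of random conductances on the standard approximating graphs was proved by Kumagai and Kusuoka [13]. It was extended by Croydon [7] and by Cao, Jiao and Qiu [6], and recently to carpets [17]. In these works the underlying graph is deterministic and connected.

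The problem for random point clouds was raised by Akwei et al. [1]. They studied eigenmaps on the gasket and noted that, for fixed $\varepsilon$, the random eigenvalues converge to those of an averaging operator. They formulated conjectures on the passage to the Laplacian of the gasket, and asked which choices of $\varepsilon=\varepsilon_n$ are admissible. Here we solve the spectral form of this problem. We prove convergence of eigenvalues and eigenvectors under a condition that cannot be weakened (Theorem 1.1), and we locate the threshold for $\varepsilon_n$ (Theorem 1.2).

### 1.1. Graph Laplacians of point clouds on the gasket

Let $K\subset\mathbb R^2$ be the Sierpiński gasket of side one. It is the union of $3^i$ *cells of depth $i$*, each a copy of $K$ of side $2^{-i}$. Let $\mu$ be the probability measure giving mass $3^{-i}$ to each of them. We set
$$\alpha=\frac{\log 3}{\log 2},\qquad \beta=\frac{\log 5}{\log 2}.$$

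Let $x_1,\dots,x_n$ be independent with law $\mu$. Let $G$ be the graph in which two points are joined when their distance is at most $\varepsilon=\varepsilon_n$. The expected degree $d_n$ is of order $n\varepsilon^\alpha$.

We denote by $\mathcal C_n$ the largest component of $G$, and by $\nu_n$ the uniform probability measure on it. The *unnormalized graph Laplacian* on $\mathcal C_n$ is
$$Lu(x)=\sum_{y\sim x}\big(u(x)-u(y)\big),$$
with eigenvalues $\lambda_1^{(n)}\le\lambda_2^{(n)}\le\cdots$. The *normalized graph Laplacian* is $u\mapsto Lu/\deg$.

### 1.2. Description of the continuum operator

Let $\mathbb V$ be $\mathbb R^3$ modulo constants, with the inner product
$$\langle a,b\rangle=\sum_{i<j}(a_i-a_j)(b_i-b_j)$$
and norm $|a|$. For a function $\varphi$ and a cell $S$, let $\varphi_S\in\mathbb V$ list the values of $\varphi$ at the corners of $S$. Kigami's energy of a continuous function is the increasing limit
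$$\mathcal E(\varphi)=\lim_{k\to\infty}(5/3)^k\sum_{S\text{ of depth }k}|\varphi_S|^2 .$$
The associated self-adjoint operator on $L^2(\mu)$ is the Neumann Laplacian of the gasket. It has discrete spectrum $0=\lambda_1<\lambda_2\le\cdots$ and continuous eigenfunctions [11, 16].

### 1.3. Convergence of eigenvalues and eigenvectors

Throughout, $\varepsilon_n\to0$, and limits of random quantities are in probability.

**Theorem 1.1** (Convergence of the spectra). *The following conditions are equivalent:*

* *(A) $|\mathcal C_n|/n\to1$;*
* *(B) $\mathcal C_n\to K$ in the Hausdorff distance.*

*If they hold, there are deterministic numbers $a_n=n\varepsilon_n^{\alpha+\beta+o(1)}$ such that the following is true for every $k$.*

1. *Convergence of eigenvalues: $\lambda_k^{(n)}/a_n\to\lambda_k$.*
2. *Convergence of eigenvectors: let $u_1^n,\dots,u_k^n$ be eigenvectors for $\lambda_1^{(n)},\dots,\lambda_k^{(n)}$, orthonormal in $L^2(\nu_n)$. Then*
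$$\inf_{\varphi_1,\dots,\varphi_k}\ \max_{l\le k}\ \max_{x\in\mathcal C_n}|u_l^n(x)-\varphi_l(x)|\to0,$$
*where the infimum is over orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$.*
3. *The normalized case: statements 1 and 2 hold for the normalized graph Laplacian, with $a_n/d_n$ in place of $a_n$ and with $\nu_n$ proportional to the degree.*

**Theorem 1.2** (Sharp threshold). *There are functions $s$ and $\sigma$ on $(0,\infty)$, bounded above and below by positive constants and unchanged when $\varepsilon$ is doubled, with the following property. Set*
$$r_n=\frac{s(\varepsilon_n)\,n\varepsilon_n^\alpha}{\log\log n}.$$

1. *If $\limsup r_n<1$, then the maximal diameter of a component of $G$ tends to zero, and $|\mathcal C_n|/n\to0$.*
2. *If $\liminf r_n>1$, then (A) and (B) hold, and in Theorem 1.1 one can take*
$$a_n=\sigma(\varepsilon_n)\,n\varepsilon_n^{\alpha+\beta}.$$

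The function $s$ is defined in (3.1). The quantity $s(\varepsilon)\varepsilon^\alpha$ is the least mass that must be left empty to cut the graph where two cells meet, and $1/9\le s\le9$. The function $\sigma$ is defined in (4.5).

### 1.4. Discussion

Suppose $\lambda_k<\lambda_{k+1}$. Theorem 1.1 then says that the eigenmap $(u_1^n,\dots,u_k^n)$ converges uniformly to the eigenmap of the gasket, up to an orthogonal transformation. Condition (B) is clearly necessary for recovering $K$ from $\mathcal C_n$, so the hypothesis is the weakest possible.

The threshold differs from both Euclidean ones. Bounded mean degree does not suffice, because a failure near finitely many points disconnects the gasket. Mean degree of order $\log n$ is far more than is needed. The iterated logarithm is related to the exponentially large correlation length of percolation on the gasket [10, 15].

We do not prove rates of convergence, and we make no claim about pointwise convergence of the operators. When $r_n\to1$ we determine $a_n$ only up to the factor $\varepsilon_n^{o(1)}$.

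### 1.5. Outline of the approach

We attach to each cell an effective energy, which is a quadratic form on $\mathbb V$. For cells of size comparable to $\varepsilon$ we compare the graph with a nonlocal continuum energy. We then show that the effective energy stays nearly deterministic as the scale grows. For this we bound it by arithmetic and harmonic means, a standard device in homogenization, which was first carried out on nested fractals in [13].

The main difficulty is that the graph has defects at every scale. We control them through the largest oscillation that a function of unit energy can have on a component. This quantity and the effective energy are estimated in a single induction.

Two techniques follow [9]: trapping the graph between kernels of nearby radii, and passing from convergence and compactness of energies to eigenvalues by the min-max principle.

Section 2 contains the preliminaries. Section 3 studies connectivity and Section 4 the effective energies. The theorems are proved in Section 5.

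## 2. Preliminaries

The letters $c,C$ denote positive absolute constants. In Section 4 they may also depend on a moment exponent $p$. We identify quadratic forms on $\mathbb V$ with self-adjoint operators, and write $e_1=(1,0,0)$. An operator on $\mathbb V$ that commutes with permutations of the coordinates is a multiple of the identity $I$.

### 2.1. Harmonic functions on the gasket

Two distinct cells of equal depth *touch* if they share a point, which is then a corner of both. Otherwise their distance is at least $\sqrt3/2$ times their side. The graph of touching cells of a given depth stays connected when any one cell is deleted.

We use the following standard facts [11, 16]. Let $V_k$ be the set of corners of cells of depth $k$. For such a cell $S$, let $H_Sa\in\mathbb V$ list the values at its corners of the harmonic function with boundary values $a$. Then, for every $v:V_k\to\mathbb R$,
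$$\sum_S\langle H_Sa,v_S\rangle=(3/5)^k\langle a,v_K\rangle,\qquad \|H_S\|\le C(3/5)^k. \tag{2.1}$$
In particular $\sum_SH_S^*H_S=(3/5)^kI$.

Every $v:V_k\to\mathbb R$ has a piecewise harmonic extension, whose energy is $(5/3)^k\sum_S|v_S|^2$. Finally,
$$|\varphi(x)-\varphi(y)|^2\le C|x-y|^{\beta-\alpha}\,\mathcal E(\varphi). \tag{2.2}$$

### 2.2. Blocks, ports and Poisson samples

Choose $m$ so that $\delta=2^{-m}$ satisfies $2\delta\le\varepsilon<4\delta$. Set
$$t=\varepsilon/\delta\in[2,4),\qquad \Lambda=n3^{-m}\asymp n\varepsilon^\alpha .$$

A *block of level $j$* is a cell of side $2^j\delta$. Its *children* are its three sub-blocks of level $j-1$. Blocks of level $0$ are *atoms*. In a block of level at least $5$, the sub-block of level $3$ at a corner is the *port* at that corner, and the sub-block of level $4$ is the *collar*.

Points in equal or touching atoms are always adjacent. Adjacent points lie in equal or touching blocks of level $3$. Hence an edge between two different blocks of equal level joins their ports at a common corner. Likewise, all neighbors of a point in a port at $z$ lie in the collars at $z$.

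Until Proposition 3.4, and throughout Section 4, the sample is a Poisson process of intensity $n\mu$. Disjoint blocks are then independent. The law of the graph in a block is invariant under its symmetries and depends only on $(j,t,\Lambda)$. We return to $n$ independent points by the following lemma.

**Lemma 2.1.** *Fix $F\subset K$ with $0<\mu(F)\le1/3$. The law of the $n$-point sample restricted to $F$ has density at most $C$ with respect to the Poisson law. Moreover, a sequence of events determined by the sample in $F$ has probability tending to zero in one model if and only if it does in the other.*

*Proof.* Let $N$ be the number of points in $F$. The density is
$$\frac{\mathbb P\big(\mathrm{Poi}(n-n\mu(F))=n-N\big)}{\mathbb P\big(\mathrm{Poi}(n)=n\big)}.$$
By Stirling's formula it is bounded above. For each fixed $R$ and large $n$ it is also bounded below on $\{|N-n\mu(F)|\le R\sqrt n\}$. ∎

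Let $G_F$ be the graph induced on the points in $F$. Let $E_F(u)$ be the sum of $(u(x)-u(y))^2$ over its edges. For a nonempty atom $\omega$ containing $N_\omega$ points, let $\bar u(\omega)$ be the mean of $u$ on it.

An atom is *full* if $\Lambda/2\le N_\omega\le2\Lambda$. This fails with probability at most $Ce^{-c\Lambda}$. Since each atom is a clique,
$$\begin{aligned}
&\textstyle\sum_{x\in\omega}|u(x)-\bar u(\omega)|^2=E_\omega(u)/N_\omega,\\
&|\bar u(\omega)-\bar u(\omega')|\le2\Lambda^{-1}E_{\omega\cup\omega'}(u)^{1/2}&&\text{if }\omega,\omega'\text{ are full and touch},\\
&|\bar u(\omega)-\bar u(\omega')|\le3E_{\omega\cup\omega'}(u)^{1/2}&&\text{if an edge joins }\omega\text{ to }\omega'.
\end{aligned}\tag{2.3}$$
A block is *regular* if all atoms in its three collars are full. It is *sound* if it is regular and its three ports lie in one component of its graph.

We need one geometric estimate. Let $A$ be a compact set of diameter at most $C\delta$. For $r\in[\delta,5\delta]$ and $0<\tau\le\delta/4$,
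$$\mu\{x:|\operatorname{dist}(x,A)-r|\le\tau\}\le C3^{-m}(\tau/\delta)^{\alpha-1}. \tag{2.4}$$
Indeed, by Kneser's lemma [12], the area of the $r$-neighborhood of $A$ divided by $r^2$ is nonincreasing in $r$. So the layer $\{|\operatorname{dist}(\cdot,A)-r|\le2\tau\}$ has area at most $C\delta\tau$. The set in (2.4) therefore meets at most $C\delta/\tau$ cells of side in $(\tau/2,\tau]$, and each has mass at most $\tau^\alpha$.

### 2.3. Effective energies

For a block $S$ of level at least $5$, define
$$Q_S(a)=\min\{E_S(u):u=a_i\text{ on the }i\text{-th port},\ i=1,2,3\}.$$
This is a quadratic form on $\mathbb V$. Define also
$$\Theta(S)=\sup\big\{|\bar u(\omega)-\bar u(\omega')|:\ E_S(u)\le1,\ \omega,\omega'\text{ in the same component of }G_S\big\},$$
with $\Theta(S)=0$ if $S$ contains no points. Testing $\Theta(S)$ with the minimizer for $Q_S(a)$ gives
$$\|Q_S^{-1}\|\le2\Theta(S)^2\qquad\text{if }S\text{ is sound}. \tag{2.5}$$

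Divide $S$ into $3^k$ sub-blocks $B$ of level at least $5$, where $k\ge0$. Let $V$ be the set of their corners.

**Lemma 2.2.**

*(a) For every $v:V\to\mathbb R$ there is a function $u$ on $G_S$ that equals $v(z)$ on the ports at each $z\in V$ and has $E_S(u)=\sum_BQ_B(v_B)$. On each $B$ it takes values between the least and the greatest corner value.*

*(b) Suppose all $B$ are regular. For every $u$ on $G_S$ there is $v:V\to\mathbb R$ such that*
$$\sum_BQ_B(v_B)\le E_S(u),\qquad |v(z)-\bar u(\omega)|\le C3^k\Lambda^{-1}E_S(u)^{1/2}$$
*for every $z\in V$ and every atom $\omega$ in a collar at $z$.*

*Proof.* (a) Put together minimizers on the sub-blocks, truncated if necessary. Edges between different sub-blocks contribute nothing.

(b) Assume $E_S(u)\le1$. Let $u'$ minimize the energy among functions equal to $u$ outside the ports of the sub-blocks. Let $U_z$ be the union of the collars at $z$. Let $b_z$ be the mean of $u$ on one atom of $U_z$ outside the ports. By (2.3),
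$$\sum_{x\in U_z}|u'(x)-b_z|^2\le C\Lambda^{-1},\qquad|\bar u(\omega)-b_z|\le C\Lambda^{-1}\quad\text{for }\omega\subset U_z .$$

At a point of a port at $z$, the value of $u'$ is the average over at least $\Lambda/2$ neighbors, all in $U_z$. So on these ports $u'$ takes values in an interval $J_z$ of length $C\Lambda^{-1}$ centered at $b_z$.

Let $\psi(y)=\int_0^y\mathbf 1_{\mathbb R\setminus\bigcup_z J_z}$. The function $\psi$ is $1$-Lipschitz, is constant on each $J_z$, and satisfies $|\psi(y)-y|\le C3^k\Lambda^{-1}$. Thus $\psi\circ u'$ is constant on the ports at each $z$, and its energy is at most $E_S(u)$. Take $v(z)=\psi(b_z)$. ∎

Define the glued form
$$\widehat Q(a)=\min\Big\{\sum_BQ_B(v_B):v_S=a\Big\}.$$
Lemma 2.2(a) gives the first inequality below, and the harmonic extension of $a$ gives the second:
$$Q_S\le\widehat Q\le\sum_BH_B^*Q_BH_B. \tag{2.6}$$
If all $B$ are sound, then also
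$$\widehat Q^{-1}\le(5/3)^{2k}\sum_BH_B^*Q_B^{-1}H_B,\qquad
\widehat Q\le\big(1+C3^k\Lambda^{-1}\|\widehat Q\|^{1/2}\big)^2Q_S. \tag{2.7}$$
The first inequality follows from (2.1) and Cauchy–Schwarz. For the second, apply Lemma 2.2(b) to the minimizer for $Q_S(a)$, and use the triangle inequality for the norm $\widehat Q^{1/2}$.

### 2.4. Blocks of bounded level

Let $B$ be a block of level $j\ge5$. Consider the nonlocal energy
$$\frac{n^2}{2}\iint_{B\times B}\mathbf 1_{\{|x-y|\le\varepsilon\}}\big(u(x)-u(y)\big)^2\,d\mu(x)\,d\mu(y).$$
By symmetry and scaling, its infimum over functions equal to $a_i$ on the $i$-th port has the form $\gamma_j(t)\Lambda^2|a|^2$.

**Lemma 2.3.**

*(a) Always $\Theta(B)\le3^{j+1}$. If all atoms of $B$ are full, then $\Theta(B)\le C\Lambda^{-1}(5/3)^{j/2}$.*

*(b) Let $\kappa>0$. Except with probability $C'e^{-c'\Lambda}$, all atoms of $B$ are full and*
$$\|(\gamma_j\Lambda^2)^{-1}Q_B-I\|\le\kappa.$$
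*The constants depend only on $j$ and $\kappa$. Moreover $(\gamma_j\Lambda^2)^{-1}Q_B\to I$ in $L^2$ as $\Lambda\to\infty$, uniformly in $t$.*

*(c) As $j\to\infty$, the sequence $(5/3)^j\gamma_j(t)$ decreases, uniformly in $t$, to a limit $\gamma(t)\in[c,C]$.*

*Proof.* (a) The first bound follows from (2.3) along a path of distinct atoms. For the second, let $v(z)$ be the average of $\bar u$ over the atoms of $B$ with corner $z$. By (2.3), $\sum_\omega|v_\omega|^2\le C\Lambda^{-2}E_B(u)$. Now apply (2.2) to the piecewise harmonic extension of $v$, after rescaling $B$ to unit size.

(b) Divide $B$ into small cells of side $\theta\delta$, where $\theta\le1/8$ is dyadic. Define two networks on the small cells. In the lower network two cells are joined if all distances between them are at most $\varepsilon$. In the upper network they are joined if some such distance is at most $\varepsilon$. The conductance of an edge is the product of the expected numbers of points in its two cells. By symmetry the two effective forms are $\gamma^\pm\Lambda^2I$.

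Replacing a function by its means on the small cells does not increase an energy whose kernel is constant on pairs of small cells. Therefore $\gamma^-\le\gamma_j\le\gamma^+$. For the same reason, if every small cell holds its expected number of points up to a factor $1\pm\theta$, then
$$(1-\theta)^2\gamma^-\Lambda^2I\le Q_B\le(1+\theta)^2\gamma^+\Lambda^2I .$$
By Chernoff's bound this event fails with probability exponentially small in $\Lambda$.

Use the lower minimizer with boundary values $e_1$, which takes values in $[0,1]$, as a competitor in the upper network. By (2.4) this gives $\gamma^+-\gamma^-\le C3^j\theta^{\alpha-1}$. Part (a) and (2.5) give $\gamma^+\ge c(3/5)^j$. Letting $\theta\to0$ shows that $\gamma_j\ge c(3/5)^j$, and the first claim follows by taking $\theta$ small.

Convergence in $L^2$ follows because $\|Q_B\|$ is at most a constant times the square of the number of points in $B$.

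(c) Fix $t$, take $k=1$ in (2.6) and (2.7), and let $\Lambda\to\infty$. By (b),
$$\big(1+C\gamma_j^{1/2}\big)^{-2}\,\tfrac35\gamma_j\le\gamma_{j+1}\le\tfrac35\gamma_j .$$
Since $\gamma_5\le C$, we get $\gamma_j\le C(3/5)^j$, and the relative errors are summable. The lower bound was shown in (b). ∎

## 3. Connectivity of the graph

Let $B,B'$ be touching blocks of level $j\ge5$, with common corner $z$. Let $T$ be the union of the two ports of $B$ that are not at $z$, and define $T'$ in the same way for $B'$. The pair is *linked* if a path in $G_{B\cup B'}$ joins $T$ to $T'$.

All touching pairs of a given level are congruent. Let $q_j$ be the probability that such a pair is not linked; for $j=m$ we use two copies of $K$. We write $q=q_{64}$.

Every edge leaving $B\cup B'$ starts in $T\cup T'$. So a path that passes through the pair from one side to the other links it. In particular a link at level $j+1$ contains a link at level $j$, and $q_j$ is nondecreasing in $j$.

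### 3.1. The probability of a failed link

For a pair of level $64$, let
$$\mathfrak m(r)=\inf\mu\Big((B\cup B')\setminus\big((A\setminus T')\cup(A'\setminus T)\big)\Big),\qquad s(\varepsilon)=\varepsilon^{-\alpha}\,\mathfrak m(\varepsilon), \tag{3.1}$$
where the infimum is over compact sets $A,A'\subset B\cup B'$ with $\operatorname{dist}(A,A')\ge r$. By scaling, $s(\varepsilon/2)=s(\varepsilon)$. We extend $s$ to all $\varepsilon>0$ by this relation.

**Lemma 3.1.** *We have $1/9\le s\le9$ and*
$$q\ge e^{-s(\varepsilon)n\varepsilon^\alpha}\ge e^{-27\Lambda}.$$
*As $\Lambda\to\infty$, we have $q\le e^{-(1-o(1))s(\varepsilon)n\varepsilon^\alpha}$, uniformly in $t$.*

*Proof.* Given $A,A'$ at distance at least $r$, remove from $A'$ the points at distance less than $r+\tau$ from $A$. By (2.4),
$$0\le\mathfrak m(r+\tau)-\mathfrak m(r)\le C3^{-m}(\tau/\delta)^{\alpha-1}.$$

Suppose $\operatorname{dist}(A,A')>\varepsilon$ and the set in (3.1) contains no sample point. Then the pair is not linked. Together with the continuity just proved, this gives $q\ge e^{-n\mathfrak m(\varepsilon)}$.

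Conversely, suppose the pair is not linked, and divide it into cells of side $\theta\delta$. Let $A$ be the union of the cells that contain a sample point connected to $T$. Let $A'$ be the union of those that contain any other sample point. Then $\operatorname{dist}(A,A')\ge\varepsilon-2\theta\delta$, and the set in (3.1) contains no sample point. The number of possible pairs $(A,A')$ depends only on $\theta$. Hence
$$q\le C_\theta\, e^{-n\mathfrak m(\varepsilon-2\theta\delta)}.$$

Taking for $A$ the closure of $B$ without its port at $z$, and $A'=B'$, gives $\mathfrak m(\varepsilon)\le27\cdot3^{-m}$. A pair with no empty atom is linked, so $q\le Ce^{-\Lambda}$. Comparing with the lower bound as $\Lambda\to\infty$ gives $\mathfrak m(\varepsilon)\ge3^{-m}$. Since $\varepsilon^{-\alpha}3^{-m}=t^{-\alpha}\in(1/9,1/3]$, all claims follow. ∎

### 3.2. Passage from one level to the next

A *crossing component* of a block $S$ is a component of $G_S$ that meets at least two ports.

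Let $S$ have level at least $60$, and let $z$ be one of its corners. The *ring* of level $i$ at $z$ is the sub-block of level $i+1$ at $z$ with the sub-block of level $i$ at $z$ removed. It consists of two touching blocks. The corner is *guarded* if one of the rings of levels $3,\dots,57$ has no empty atom.

**Lemma 3.2.** *A corner fails to be guarded with probability at most $Cq^2$. If all three corners of $S$ are guarded, then $S$ has at most one crossing component.*

*Proof.* The $55$ rings are independent, so the probability is at most $Ce^{-55\Lambda}\le Cq^2$.

Two crossing components meet a common port. A path in $G_S$ from that port to another one visits every ring at that corner. The points of a ring with no empty atom are connected, so the two components coincide. ∎

Call $S$ *faithful* if it has exactly one crossing component, and this contains every crossing component of its children.

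**Proposition 3.3.** *A block of level $j\ge65$ fails to be faithful with probability at most $Cq_{j-1}^2$. Moreover, for $j\ge64$,*
$$q_{j+1}\le q_j+Cq_j^2,\qquad q_{j+3}\ge q_j+(1-q_j)q_j^2. \tag{3.2}$$

*Proof.* **Step 1: Faithfulness.** Divide $S$ into $27$ sub-blocks of level $j-3$. By Lemma 3.2 we may assume that all their corners are guarded. Consider the following events:

* for each touching pair of sub-blocks, the event that it is linked;
* for each corner of $S$, the event that the port there meets a crossing component of its sub-block.

Each event fails with probability at most $q_{j-3}\le q_{j-1}$ and depends on one or two sub-blocks. Except with probability $Cq_{j-1}^2$, no two failed events depend on disjoint sets of sub-blocks.

In that case the failed events either all involve one common sub-block, or they correspond to three mutually touching sub-blocks. Three such sub-blocks form a block of level $j-2$. Either way there is a block $D$ of level $j-2$ such that every event not involving a sub-block of $D$ holds.

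The $24$ sub-blocks outside $D$ are connected through linked pairs. So their crossing components lie in one component $\mathcal K$ of $G_S$. This component meets the ports of $S$ outside $D$, of which there are at least two. By Lemma 3.2 it is the only crossing component of $S$.

A crossing component of a child joins two ports of that child, and one of these lies outside $D$. It therefore contains a crossing of the sub-block at that port, and so it is contained in $\mathcal K$.

**Step 2: Upper bound.** Suppose two touching blocks of level $j+1$ are faithful, and their children at the common corner are linked. The link contains a crossing of each of these children. So it connects the crossing components of the two blocks. Each of these meets a port away from the common corner, so the blocks are linked. Step 1 now gives the first inequality in (3.2).

**Step 3: Lower bound.** Let $B,B'$ have level $j+3$ and common corner $z$. Let $B_1$ be the child of $B$ at $z$. A link between $B$ and $B'$ passes through the pair of level $j$ at $z$. It also passes through one of the two pairs of level $j$ at the other corners of $B_1$. These three pairs are disjoint. Hence $1-q_{j+3}\le(1-q_j)(1-q_j^2)$. ∎

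### 3.3. The largest component

**Proposition 3.4.** *Conditions (A) and (B) for the $n$-point sample are each equivalent to $q_m\to0$. In addition:*

1. *If $q_m\to0$, then $\Lambda\to\infty$. In the Poisson model, a block of level $j$ is sound with probability tending to one, uniformly in $64\le j\le m$.*
2. *If $mq\to0$, then $q_m\le2q$ for large $n$.*
3. *If $mq\to\infty$, then the maximal diameter of a component of the $n$-point graph tends to zero.*

*Proof.* **Statement 1.** By Lemma 3.1, $\Lambda\to\infty$. A given port meets a crossing component except with probability $q_j$. With Lemma 3.2, a block fails to be sound with probability at most $Ce^{-c\Lambda}+Cq_m$.

**Sufficiency.** Assume $q_m\to0$. Summing the second inequality in (3.2) gives
$$\sum_{j=64}^{m-3}q_j^2\le\frac{3q_m}{1-q_m}\to0 .$$
Fix an atom in a cell $S$ of depth one. It lies in the crossing component of $S$ if its ancestor of level $64$ has no empty atom and all its later ancestors are faithful. By Proposition 3.3 this has probability tending to one, uniformly in the atom. By Cauchy–Schwarz, the expected number of points of $S$ outside its crossing component is $o(n)$.

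For each fixed $i$, all cells of depth $i$ are sound with probability tending to one. Their ports then lie in a single component of $G$. Lemma 2.1 transfers these statements, cell by cell, to the $n$-point sample. Thus that component is $\mathcal C_n$, and (A) and (B) hold.

**Necessity.** Suppose $q_m\not\to0$. By the first inequality in (3.2), $q_{m-4}$ is bounded away from zero along a subsequence. Take a cell $S$ of depth $2$ that contains no corner of $K$, and the three pairs of depth $4$ at its corners. With probability $q_{m-4}^3$ none of them is linked. By Lemma 2.1 this event also has probability bounded away from zero for the $n$-point sample.

On this event, no path joins the part of $S$ outside the three pairs to the part of $K\setminus S$ outside them. So $\mathcal C_n$ misses an entire cell of depth $4$, and both (A) and (B) fail.

**Statement 2.** The first inequality in (3.2) gives, by induction on $j\le m$,
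$$q_j\le q+4Cmq^2\le2q .$$

**Statement 3.** Fix $i$ and $\eta>0$, and suppose $q_{m-i}\le1-\eta$. Then (3.2) gives $q_j^{-1}-q_{j+3}^{-1}\ge\eta/2$ for $64\le j\le m-i-3$. Hence $m-i\le67+6/(\eta q)$, which is false for large $n$. Thus $q_{m-i}\to1$. By Lemma 2.1, for $i\ge2$ and with probability tending to one, no pair of depth $i$ is linked.

Along any path, consider its successive passages from the ports at one point of $V_i$ to the ports at another. Each passage crosses a cell of depth $i$. Two successive passages in different cells would link those cells. So all passages occur in one cell, and the path stays in that cell and its neighbors. Every component therefore has diameter at most $3\cdot2^{-i}$. ∎

## 4. Convergence of the effective energies

In this section the sample is Poisson and $q_m\to0$.

### 4.1. Concentration at all levels

**Proposition 4.1.** *Fix $p\ge10$. There are $M,\kappa_0>0$ with the following property. For each $\kappa\in(0,\kappa_0]$ there is $\ell\ge64$ such that, for all large $n$, there are positive numbers $g_\ell=\gamma_\ell\Lambda^2,\ g_{\ell+1},\dots,g_m$ satisfying the following for every block $S$ of level $j\in[\ell,m]$.*

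*(i) With probability at least $1-\kappa^4$, the block $S$ is* good*, meaning that it is sound and $\|g_j^{-1}Q_S-I\|\le\kappa$.*

*(ii) If $j>\ell$, then $|g_j/g_{j-1}-3/5|\le C\kappa$, and $1/2\le g_j/g_{j-1}\le5/8$.*

*(iii) $\|Q_S(e_1)\|_{L^2}\le12g_j$ and $\|\Theta(S)\|_{L^p}\le Mg_j^{-1/2}$.*

*Proof.* The constant $M$ is fixed by the base case and Step 4, independently of $\kappa$. Next $\kappa_0$ is chosen small. Given $\kappa$, we choose a large integer $k\ge8$, then $\ell$, and finally take $n$ large.

By (ii) and Lemma 2.3(c), all levels already treated satisfy
$$g_j\le C\Lambda^2(3/5)^\ell(5/8)^{j-\ell}. \tag{4.1}$$
We take $\ell$ so large that the factor in the second inequality of (2.7) is at most $1+\kappa^2$ whenever $\|\widehat Q\|\le2g_\ell$.

**Base case.** For $\ell\le j<\ell+k$, set $g_j=\gamma_j\Lambda^2$. Since $\Lambda\to\infty$, Lemma 2.3 gives (i) and (iii). The bound on $\Theta$ holds with a constant independent of $\ell$ and $k$, because $\gamma_j\le C(3/5)^j$. Property (ii) follows as in Step 2 below.

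Now let $j\ge\ell+k$, and assume the claims at all lower levels.

**Step 1: Proof of (i).** Divide $S$ into $3^k$ sub-blocks $B$, and write $Q_B=g_{j-k}A_B$. By Proposition 3.4 they are all sound with probability $1-o(1)$, uniformly in $j$. In that case $S$ is sound too.

Condition on this event, and write $\mathbb E'$ for the conditional expectation. The $A_B$ remain independent and identically distributed. By symmetry,
$$\mathbb E'A_B=xI,\qquad\mathbb E'A_B^{-1}=yI$$
for some $x,y>0$, and $xy\ge1$ by Jensen's inequality. By (iii) and (2.5),
$$\mathbb E'\|A_B\|^2+\mathbb E'\|A_B^{-1}\|^2\le C .$$

If $B$ is good, each eigenvalue $\xi$ of $A_B$ satisfies $\xi+\xi^{-1}\le2+2\kappa^2$. The complementary event has conditional probability at most $2\kappa^4$. Cauchy–Schwarz therefore gives $x+y\le2+C\kappa^2$. Consequently $x,y\in[1/2,2]$ and
$$1\le xy\le1+C\kappa^2 .$$

Set $X^\pm=(5/3)^k\sum_BH_B^*A_B^{\pm1}H_B$. By (2.1), the means of $X^+$ and $X^-$ are $xI$ and $yI$. Their entries have variance at most
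$$C(5/3)^{2k}\sum_B\|H_B\|^4\le C(3/5)^k .$$
Choose $k$ so that $C\kappa^{-4}(3/5)^k\le\kappa^4/2$. By Chebyshev's inequality, except with probability $\kappa^4/2$, both operators are within $\kappa^2$ of their means. Then (2.6) and (2.7) give
$$\frac{1}{y+\kappa^2}\,I\le\frac{\widehat Q}{(3/5)^kg_{j-k}}\le(x+\kappa^2)\,I,\qquad(1+\kappa^2)^{-1}\widehat Q\le Q_S\le\widehat Q .$$
Define $g_j=x(3/5)^kg_{j-k}$. On this event $\|g_j^{-1}Q_S-I\|\le C\kappa^2\le\kappa$, which proves (i).

**Step 2: Proof of (ii).** With positive probability, $S$ and its three children are all good. On that event, apply (2.6) and (2.7) to the division into children. This gives $|g_j/g_{j-1}-3/5|\le C\kappa$. The second claim follows for small $\kappa_0$.

**Step 3: The moment of $Q_S$.** Let $S_1,S_2,S_3$ be the children, with $S_i$ at the $i$-th corner. We use two competitors for $\widehat Q(e_1)$. The first equals $1$ at the first corner of $S$ and $0$ at all other corners of the children. The second equals $1$ at the three corners of $S_1$ and $0$ at the others. They give
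$$Q_S(e_1)\le\min\{Q_{S_1}(e_1),\ Q_{S_2}(e_1)+Q_{S_3}(e_1)\}.$$
Hence
$$Q_S(e_1)\le5g_{j-1}+Q_{S_1}(e_1)\,\mathbf 1\{S_2\text{ or }S_3\text{ is not good}\}.$$
By independence,
$$\|Q_S(e_1)\|_{L^2}\le(5+12\sqrt2\,\kappa^2)\,g_{j-1}\le12g_j .$$

**Step 4: The moment of $\Theta(S)$.** Divide $S$ into $3^8$ sub-blocks $B$. Put $g'=g_{j-8}$, $\Theta^*=\max_B\Theta(B)$, and
$$Y=\Lambda^{-1}+\mathbf 1\{\text{some }B\text{ is not regular}\}.$$
By (4.1), $\|Y\|_{L^p}\le C\Lambda^{-1}\le Cg'^{-1/2}$.

Let $E_S(u)\le1$, and let $\omega,\omega'$ be connected in $G_S$. By (2.3), $\bar u$ changes by at most $CY$ along an edge between different sub-blocks.

A path from $\omega$ to $\omega'$ can be chosen to visit each component of each $G_B$ at most once. Apart from the first and the last, these components contain an atom of a port, so their number is bounded. In all cases, therefore,
$$\Theta(S)\le C(\Theta^*+Y). \tag{4.2}$$

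Suppose now that at most one sub-block is not good. Let $\mathcal N$ be the set of atoms in ports of good sub-blocks. On the ports of one good sub-block, $\bar u$ oscillates by at most $Cg'^{-1/2}$, by Lemma 2.2(b) with no subdivision. The good sub-blocks form a connected family. So $\bar u$ oscillates by at most $Cg'^{-1/2}$ on all of $\mathcal N$.

If $\omega$ and $\omega'$ are connected within one sub-block, their means differ by at most $\Theta^*$. Otherwise, each of them is connected within its own sub-block to a port atom from which an edge leads to another sub-block. That atom either belongs to $\mathcal N$ or is joined to $\mathcal N$ by this edge. Thus
$$\Theta(S)\le2\Theta^*+Cg'^{-1/2}+CY .$$
Combining this with (4.2), we have in every case
$$\Theta(S)\le2\Theta^*+Cg'^{-1/2}+CY+C\sum_B\Theta(B)\,\mathbf 1\{\text{some }B'\ne B\text{ is not good}\}.$$

Each indicator is independent of the corresponding $\Theta(B)$. Also $\|\Theta^*\|_{L^p}\le3^{8/p}Mg'^{-1/2}$, and $g'^{-1/2}\le(5/8)^4g_j^{-1/2}$ by (ii). Since $2\cdot3^{4/5}(5/8)^4<3/4$,
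$$\|\Theta(S)\|_{L^p}\le\Big(\big(\tfrac34+C\kappa^{4/p}\big)M+C\Big)g_j^{-1/2}.$$
The constants here do not depend on $M$. Taking $M$ large and $\kappa_0$ small closes the induction. ∎

Let $g$ be a median of $Q_K(e_1)/2$. This is a deterministic number depending on $n$.

**Corollary 4.2.** *We have $g=\Lambda^2(3/5)^me^{o(m)}$ and $g\le C\Lambda^2(5/8)^m$. For each fixed $i$ and each cell $S$ of depth $i$,*
$$g^{-1}Q_S\to(5/3)^iI,\qquad\limsup_{n\to\infty}\ \mathbb E\big(g^{1/2}\Theta(S)\big)^{10}\le C(5/8)^{5i}.$$

*Proof.* By (i), $|g/g_m-1|\le\kappa$. The two upper bounds follow from (ii), (iii) and (4.1) with $p=10$ and $\kappa=\kappa_0$. The other statements follow from (i) and (ii), since $\kappa$ is arbitrary. ∎

### 4.2. Identification of the scaling factor

**Proposition 4.3.** *If $q\le m^{-1-\eta}$ for some $\eta>0$ and all large $n$, then*
$$g=(1+o(1))\,\gamma(t)\,\Lambda^2(3/5)^m .$$

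*Proof.* **Upper bound.** Fix a level $h$, and let $B$ be a block of that level. By (2.6), (2.1) and symmetry,
$$\mathbb EQ_K\le(3/5)^{m-h}\,\mathbb EQ_B .$$
Since $g^{-1}Q_K\to I$, Fatou's lemma and Lemma 2.3(b) give $g\le(1+o(1))(3/5)^{m-h}\gamma_h\Lambda^2$. Now let $h\to\infty$ and use Lemma 2.3(c).

**Lower bound.** Choose $p\ge10$ with $mq^{1-2/p}\to0$, and apply Proposition 4.1 with $\kappa=\kappa_0$. By Proposition 3.4, $q_j\le2q$ for $j\le m$.

Call a block $S$ *spanned* if it has a unique crossing component and this component meets all three ports. In that case, define $U_S(u)\in\mathbb R^3$ as follows. Its $i$-th coordinate is the average of $\bar u(\omega)$ over the atoms $\omega$ of the $i$-th port that lie in the crossing component. Define an operator $R_S$ on $\mathbb V$ by
$$\langle R_Sa,a\rangle=\sup_{E_S(u)\le1}\langle a,U_S(u)\rangle^2 .$$
Set $R_S=0$ if $S$ is not spanned.

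We have $\|R_S\|\le2\Theta(S)^2$. By symmetry $\mathbb ER_S=y_jI$, where $j$ is the level of $S$. If $S$ is sound, then
$$\langle Q_S^{-1}a,a\rangle^{1/2}\le\langle R_Sa,a\rangle^{1/2}\le\langle Q_S^{-1}a,a\rangle^{1/2}+C\Lambda^{-1}|a| . \tag{4.3}$$
The first inequality comes from testing with functions constant on the ports, and the second from Lemma 2.2(b). In particular $y_j\ge1/(2g_j)$.

Let $S$ have level $j>\ell$. Let $\Omega$ be the event that its three children are spanned, are pairwise linked, and have guarded corners. By Lemma 3.2, $\mathbb P(\Omega^c)\le Cq$. On $\Omega$ the block $S$ is spanned, and at each corner $U_S(u)$ agrees with $U_B(u)$ for the child $B$ at that corner.

Still on $\Omega$, let the children $B,B'$ touch at $z$. Each atom that enters $U_B(u)$ at $z$ is connected to a ring with no empty atom, by a path inside the sub-block of level $58$ at $z$. The same holds for $B'$. The link joins these two rings inside the same two sub-blocks. By (2.3), the values of $U_B(u)$ and $U_{B'}(u)$ at $z$ differ by at most $CYE_S(u)^{1/2}$, where now
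$$Y=\Lambda^{-1}+\mathbf 1\{\text{some child is not regular}\}.$$
Identity (2.1) with $k=1$ and Cauchy–Schwarz then give, on $\Omega$,
$$\langle R_Sa,a\rangle^{1/2}\le\frac53\Big(\sum_B\langle R_BH_Ba,H_Ba\rangle\Big)^{1/2}+CY|a| .$$

On $\Omega^c$ we use Hölder's inequality and the bound on $\|\Theta(S)\|_{L^p}$. Altogether,
$$y_j\le\Big(\big(\tfrac53y_{j-1}\big)^{1/2}+C\Lambda^{-1}\Big)^2+Cq^{1-2/p}g_j^{-1}.$$
Now $g_j^{-1}\le4y_{j-1}$, and $\Lambda^{-2}\le C(5/8)^jg_j^{-1}$ by (4.1). Hence
$$y_j\le\tfrac53\,y_{j-1}\big(1+C(5/8)^{j/2}+Cq^{1-2/p}\big). \tag{4.4}$$

Fix $h\ge\ell$. By (4.3) and Lemma 2.3,
$$y_h\,\gamma_h\Lambda^2\le1+C(3/5)^{h/2}+o(1).$$
Iterate (4.4) from $h$ to $m$, and then let $h\to\infty$. This gives
$$\limsup_{n\to\infty}\ y_m\,\gamma(t)\Lambda^2(3/5)^m\le1 .$$
On the other hand, (4.3), Corollary 4.2 and Fatou's lemma give $\liminf gy_m\ge1$. The lower bound follows. ∎

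We define
$$a_n=g/n,\qquad\sigma(\varepsilon)=\gamma(t)\,t^{-\alpha-\beta}. \tag{4.5}$$
Since $\Lambda^2(3/5)^m=n^2\delta^{\alpha+\beta}$, Corollary 4.2 gives $a_n=n\varepsilon^{\alpha+\beta+o(1)}$. Under the hypothesis of Proposition 4.3, it gives $a_n=(1+o(1))\,\sigma(\varepsilon)\,n\varepsilon^{\alpha+\beta}$.

## 5. Convergence of the spectra of graph Laplacians

We now work with $n$ independent points. The equivalence of (A) and (B) is part of Proposition 3.4. Assume these conditions. For a function $u$ on $\mathcal C_n$, extended by zero to the other components, set
$$\mathcal E_n(u)=g^{-1}E_K(u).$$
The measure $\nu_n$ is either uniform on $\mathcal C_n$ or proportional to the degree. We write $\|\cdot\|_n$ for the norm of $L^2(\nu_n)$.

### 5.1. Passage from discrete to continuum

In both cases $\nu_n\to\mu$ weakly. For the uniform measure this follows from (A) and the law of large numbers.

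For the degree measure, consider the cells of a fixed depth. The numbers of edges inside them are $U$-statistics with a common mean of order $n\Lambda$ and variance $O(n\Lambda^2)$. The expected number of edges between them is $O(\Lambda^2)=o(n\Lambda)$. The $o(n)$ points outside $\mathcal C_n$ have total degree $o(n\Lambda)$, by Cauchy–Schwarz. This proves the weak convergence, and shows that the total degree of $\mathcal C_n$ is $(1+o(1))nd_n$.

By Lemma 2.1, the conclusions of Corollary 4.2 hold for the $n$-point sample in each cell of fixed depth $i\ge1$. Note that $3^i(5/8)^{5i}\to0$. We can therefore choose $i=i_n\to\infty$ so slowly that the following hold:

* with probability tending to one, all cells of depth $i$ are sound and their ports lie in $\mathcal C_n$;
* with maxima taken over these cells,
$$\max_S\big\|g^{-1}(3/5)^iQ_S-I\big\|\to0,\qquad g^{1/2}\max_S\Theta(S)\to0,\qquad3^i\Lambda^{-1}g^{1/2}\to0. \tag{5.1}$$

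On the event in the first item, $\mathcal C_n\cap S$ is the component of $G_S$ that contains the ports.

It suffices to prove Theorem 1.1 along a further subsequence of an arbitrary subsequence. So we may assume that all these limits hold almost surely. We may also assume one of two cases:

* *Sparse case:* $\Lambda<m^2$ for all $n$. Then $g\to0$ by Corollary 4.2.
* *Dense case:* $\Lambda\ge m^2$ for all $n$. Then, by Chernoff's bound, we may assume that all atoms are full for large $n$.

Fix such a realization. Below, $o(1)$ is uniform in the functions involved.

**Proposition 5.1.** *For every $\varphi$ with $\mathcal E(\varphi)<\infty$ there is a function $P_n\varphi$ on $\mathcal C_n$, linear in $\varphi$, such that*
$$\mathcal E_n(P_n\varphi)\le(1+o(1))\,\mathcal E(\varphi),\qquad\max_{\mathcal C_n}|P_n\varphi-\varphi|\le o(1)\,\mathcal E(\varphi)^{1/2}. \tag{5.2}$$
*For every $u$ on $\mathcal C_n$ there is a continuous function $\tilde u$ on $K$ such that*
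$$\mathcal E(\tilde u)\le(1+o(1))\,\mathcal E_n(u),\qquad\|u-\tilde u\|_n\le o(1)\,\mathcal E_n(u)^{1/2}. \tag{5.3}$$
*If $u=u_n$ is a sequence of eigenvectors with $\|u_n\|_n=1$ and $\mathcal E_n(u_n)$ bounded, then $\max_{\mathcal C_n}|u_n-\tilde u_n|\to0$.*

*Proof.* **Limsup inequality.** Apply Lemma 2.2(a) to the restriction of $\varphi$ to $V_i$, and restrict the result to $\mathcal C_n$. On $\mathcal C_n$ the minimizers are unique, so they depend linearly on $\varphi$. Then (5.2) follows from (5.1) and (2.2).

**Liminf inequality.** Let $v:V_i\to\mathbb R$ be given by Lemma 2.2(b), and let $\tilde u$ be its piecewise harmonic extension. The energy bound in (5.3) follows from (5.1).

Let $x\in\mathcal C_n$ lie in the atom $\omega$ and in the cell $S$ of depth $i$. Write $\bar u(x)=\bar u(\omega)$. For a corner $z$ of $S$,
$$|\bar u(x)-v(z)|\le\big(\Theta(S)+C3^i\Lambda^{-1}\big)\,g^{1/2}\,\mathcal E_n(u)^{1/2}.$$
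Together with (2.2) and (5.1), this gives
$$\max_{\mathcal C_n}|\bar u-\tilde u|\le o(1)\,\mathcal E_n(u)^{1/2}. \tag{5.4}$$

In the sparse case, $|u-\bar u|^2\le g\,\mathcal E_n(u)$ everywhere and $g\to0$. This proves both remaining claims.

In the dense case, all degrees are comparable to $\Lambda$, and $\nu_n(\{x\})\le C/n$. By (2.3),
$$\sum_x|u(x)-\bar u(x)|^2\le2\Lambda^{-1}g\,\mathcal E_n(u). \tag{5.5}$$
Since $g/(n\Lambda)\to0$, this proves (5.3).

Finally, for eigenvectors in the dense case, the eigenvalue equation reads
$$\Big(1-O\big(g/(n\Lambda)\big)\Big)u_n(x)=\frac1{\deg x}\sum_{y\sim x}u_n(y).$$
By (5.5), the average of $|u_n-\bar u_n|$ over the neighbors of $x$ is $O(g^{1/2}/\Lambda)=o(1)$. By (5.4) and (2.2), the right side is thus $\tilde u_n(x)+o(1)$. The functions $\tilde u_n$ are uniformly bounded, by (2.2) and (5.3). The last claim follows. ∎

**Compactness.** Suppose $\|u_n\|_n$ and $\mathcal E_n(u_n)$ are bounded. By (5.3) and (2.2), the functions $\tilde u_n$ are uniformly bounded and equicontinuous. So along a subsequence they converge uniformly to some $\varphi$. Since $\mathcal E$ is lower semicontinuous,
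$$\mathcal E(\varphi)\le\liminf\mathcal E_n(u_n).$$
By (5.3) and the weak convergence of $\nu_n$, inner products in $L^2(\nu_n)$ of such sequences converge to the inner products of their limits in $L^2(\mu)$.

### 5.2. Convergence of eigenvalues and eigenvectors

*Proof of Theorem 1.1.* Let $\theta_1^n\le\theta_2^n\le\cdots$ be the eigenvalues of $\mathcal E_n$ on $L^2(\nu_n)$. The eigenvalues of $L$ equal $(1+o(1))a_n\theta_k^n$ when $\nu_n$ is uniform. Those of the normalized Laplacian equal $(1+o(1))a_n\theta_k^n/d_n$ when $\nu_n$ is the degree measure. The eigenvectors are the same. So it suffices to treat $\theta_k^n$.

**Step 1.** Let $W$ be the span of the first $k$ eigenfunctions of $\mathcal E$. By (5.2) and the weak convergence of $\nu_n$,
$$\|P_n\varphi\|_n=(1+o(1))\,\|\varphi\|_{L^2(\mu)}$$
uniformly on $W$. Hence $P_nW$ has dimension $k$ for large $n$. The min-max principle and (5.2) give $\limsup\theta_k^n\le\lambda_k$.

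**Step 2.** Let $u_1^n,\dots,u_k^n$ be orthonormal eigenvectors. By Step 1 their energies are bounded. Along a subsequence of any given subsequence, the numbers $\theta_l^n$ converge and the functions $\tilde u_l^n$ converge uniformly to orthonormal functions $\varphi_l$. These satisfy
$$\mathcal E(\varphi_l)\le\lim\theta_l^n\le\lambda_l,\qquad l=1,\dots,k .$$

Suppose inductively that $\varphi_1,\dots,\varphi_{l-1}$ are eigenfunctions for $\lambda_1,\dots,\lambda_{l-1}$. The minimum of $\mathcal E$ over unit vectors orthogonal to them is $\lambda_l$, and it is attained only at eigenfunctions. So both inequalities above are equalities, and $\varphi_l$ is an eigenfunction for $\lambda_l$.

This proves $\theta_k^n\to\lambda_k$. The last claim of Proposition 5.1 gives $\max_{\mathcal C_n}|u_l^n-\varphi_l|\to0$ along the subsequence. Statements 1, 2 and 3 follow. ∎

### 5.3. The threshold

*Proof of Theorem 1.2.* Suppose $\limsup r_n<1$. Then $n\varepsilon_n^\alpha=O(\log\log n)$, so $m\ge c\log n$. By Lemma 3.1, $q\ge(\log n)^{-1+\eta}$ for some $\eta>0$ and all large $n$. Hence $mq\to\infty$, and by Proposition 3.4 the maximal diameter of a component tends to zero. Since $\mu$ gives no mass to points, this implies $|\mathcal C_n|/n\to0$.

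Suppose $\liminf r_n>1$. Then $\Lambda\to\infty$ and $m\le C\log n$. By Lemma 3.1, $q\le m^{-1-\eta}$ for some $\eta>0$ and all large $n$. Proposition 3.4 gives $q_m\le2q\to0$, so (A) and (B) hold. Proposition 4.3 and (4.5) identify $a_n$. The function $\sigma$ depends only on $t$, and it is bounded above and below by Lemma 2.3(c). ∎
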